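\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hinf}{\mathcal H_0^\infty}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Instability of the magnetohydrodynamics system\\ at every magnetic Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a generic steady periodic flow is a dynamo at every magnetic Reynolds number, with no exceptional value. At a given Reynolds number, the flows that are not dynamos form a set of codimension exactly three. The flows that fail for at least one Reynolds number form a set of codimension exactly two. Around every other smooth flow, the magnetohydrodynamics system is nonlinearly unstable on all large periodic boxes, and the magnetic field itself grows to a size independent of the initial perturbation.
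\end{abstract}

\noindent\textbf{Keywords:} magnetohydrodynamics, dynamo, $\alpha$-effect, genericity, nonlinear instability.

\section{Introduction}

A moving conducting fluid is a dynamo when it amplifies a weak magnetic field. Some flows, such as planar ones, never do so. It is natural to ask how exceptional such flows are.

For periodic flows the main tool is the $\alpha$-effect, which goes back to Parker \cite{Parker}. A magnetic field varying on a scale $1/\eps$, much larger than the period, produces a mean electromotive force described by a $3\times3$ matrix $\alpha$. Roberts \cite{Roberts} showed that there is a growing mode if the symmetric part of $\alpha$ is invertible. By analyticity he deduced that nearly every flow is a dynamo at nearly every magnetic Reynolds number. Nonlinear results were obtained by G\'erard-Varet \cite{GV} at vanishing Reynolds number, and by Bouya \cite{Bouya} for a dense set of flows and all Reynolds numbers below a threshold. Coti Zelati, Sorella and Villringer \cite{CZSV1} proved generic $\alpha$-instability for small flows. At the other end of the range, they recently constructed an open set of smooth steady fast dynamos \cite{CZSV2}.

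Roberts' argument leaves out the Reynolds numbers at which the symmetric part of $\alpha$ is singular, or at which $\alpha$ is not defined. Both situations occur in computations \cite{ACZ2}, and we shall see that the first cannot be removed by perturbing the flow. The purpose of this paper is to show that a generic flow is a dynamo at these values too, and to find the exact size of the set of flows that fail.

We work with the incompressible system
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_tB-\nabla\wedge(U\wedge B)-R_m^{-1}\Delta B=0,\\
&\partial_tU+U\cdot\nabla U+\nabla p-R_e^{-1}\Delta U=(\nabla\wedge B)\wedge B+f,\\
&\nabla\cdot U=\nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
where $R_m$ and $R_e$ are the magnetic and hydrodynamic Reynolds numbers. The space variable is $\theta$. Given a steady flow $U_s$ on $\T^3=(\R/2\pi\Z)^3$, we take $f=U_s\cdot\nabla U_s-R_e^{-1}\Delta U_s$. The perturbation $(u,b)=(U-U_s,B)$ then satisfies
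\begin{equation}\label{pert}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla U_s+U_s\cdot\nabla u-R_e^{-1}\Delta u+\nabla p=(\nabla\wedge b)\wedge b-u\cdot\nabla u,\\
&\partial_tb-\nabla\wedge(U_s\wedge b)-R_m^{-1}\Delta b=\nabla\wedge(u\wedge b),\\
&\nabla\cdot u=\nabla\cdot b=0.
\end{aligned}\right.
\end{equation}
For a triple $T$ of positive integers, $\mathcal H^s_T$ denotes the divergence-free fields of class $H^s$ on the box $\prod_i\R/2\pi T_i\Z$.

Let $X$ be the space of continuous real divergence-free fields on $\T^3$ with zero mean, with the uniform norm. Let $\Hinf$ be the Fr\'echet space of its smooth elements. A \emph{submanifold of codimension $k$} is a nonempty subset of $X$ that, near each of its points, is the zero set of a real-analytic map into $\R^k$ with surjective differential. A set is \emph{$k$-thin} if countably many such submanifolds cover it. For $k\ge1$, a $k$-thin set is meagre in $\Hinf$. It also has probability zero for any uniformly convergent random Fourier series in $X$ whose real coefficients are independent and have densities (Lemma~\ref{manifolds}).

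\begin{theorem}\label{main}
There is a set $\mathscr P\subset\Hinf$ whose complement in $\Hinf$ is $2$-thin and which has the following property. For every $U_s\in\mathscr P$ and every $R_m>0$ there is $T_0$ such that, for every box with $\min T_i\ge T_0$, every $R_e>0$ and every $s\ge2$, there are constants $\rho,c,C>0$ for which the following holds.

For each $\delta\in(0,1]$, system \eqref{pert} has a solution $(u,b)$, continuous in $\mathcal H^s_T$ on $[0,t_\delta]$ with $t_\delta=\rho^{-1}\ln(1/\delta)$, such that
\[
\|u(0)\|_{H^s}\le C\delta^{3/2},\qquad \|b(0)\|_{H^s}\le C\delta,\qquad \|b(t_\delta)\|_{L^2}\ge c .
\]
\end{theorem}

This improves the main theorem of \cite{Bouya} in three ways. There is no restriction on $R_m$. The set of flows is residual and not only dense. Finally, the lower bound concerns $b$. In \cite{Bouya} it concerns the pair $(u,b)$ and comes from the fastest mode of the whole linearized system, which could be purely hydrodynamic. Nonlinear growth of the magnetic field was proved for the Taylor--Couette flow by Navarro-Fern\'andez and Villringer \cite{NV}.

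The main work is the linear Theorem~\ref{linear}, which also shows that the codimension is optimal. At the Reynolds numbers left out by Roberts, we use modes with growth rates of order $\eps^{3/2}$ and $\eps^{1/2}$. These two scalings were found through formal expansions by Andrievsky, Chertovskih and Zheligovsky: the first for mirror-antisymmetric flows \cite{ACZ1}, the second at the onset of small-scale dynamo action \cite{ACZ2}. We justify them and deduce that a flow that is not a dynamo satisfies at least three scalar equations. The new point is that these equations are independent throughout $X$, although $\alpha$ cannot be computed for large flows. We prove this by testing them against rapidly oscillating perturbations.

For $R_m$ in a bounded interval $(0,R_*]$ we obtain an open dense set of flows. We do not prove that $\mathscr P$ itself contains an open dense set; Remark~\ref{open} gives a partial result.

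Section~2 treats the induction equation, and Section~3 the nonlinear system.

\section{Linear instability}

We say that $U\in X$ is a \emph{dynamo at $R_m$} if the equation
\begin{equation}\label{induction}
\partial_tB=\nabla\wedge(U\wedge B)+R_m^{-1}\Delta B,\qquad\nabla\cdot B=0
\end{equation}
has a solution $e^{\lambda t+i\xi\cdot\theta}b(\theta)$ with $\xi\in\R^3$, $\Re\lambda>0$ and $0\neq b\in H^1(\T^3)$. We write $\mathcal N(R_m)$ for the set of flows that are not dynamos at $R_m$.

\begin{theorem}\label{linear}\leavevmode
\begin{enumerate}
\item[(i)] For every $R_m>0$, the set $\mathcal N(R_m)$ is closed and $3$-thin.
\item[(ii)] The union $\mathcal N_*=\bigcup_{R_m>0}\mathcal N(R_m)$ is $2$-thin.
\item[(iii)] Each $\mathcal N(R_m)$ contains a submanifold of codimension $3$, and $\mathcal N_*$ contains a submanifold of codimension $2$.
\item[(iv)] For every $R_*>0$, there is an open dense subset of $\Hinf$ whose elements are dynamos at all $R_m\le R_*$.
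\end{enumerate}
\end{theorem}

By Baire's theorem a submanifold of codimension $k$ is not $(k+1)$-thin, so (i) and (ii) are optimal. We set $\mathscr P=\Hinf\setminus\mathcal N_*$.

\subsection{Linearized equation}

Rescaling time gives $\mathcal N(R_m)=R_m^{-1}\mathcal N$, where $\mathcal N=\mathcal N(1)$. We therefore take $R_m=1$. The mean over $\T^3$ is denoted by $\av{\cdot}$, and the dot product is extended bilinearly to $\C^3$. With $z=i\xi$ and $D=\nabla+z$, the eigenvalue problem reads
\begin{equation}\label{bloch}
\lambda b=D^2b+D\wedge(U\wedge b).
\end{equation}
It implies $(\lambda-D^2)(D\cdot b)=0$, so the divergence condition is automatic when $\Re\lambda>0$.

The operators in \eqref{bloch} come from sectorial forms on $H^1$ that depend analytically on $(U,z)$, and they have compact resolvent. Their eigenvalues therefore persist under perturbation \cite[Ch.~VII, \S4]{Kato}. Hence
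\begin{equation}\label{openness}
\text{the set of $(U,\xi)$ for which \eqref{bloch} has an eigenvalue with $\Re\lambda>0$ is open.}
\end{equation}
In particular $\mathcal N$ is closed.

For $(\lambda,z)\in\C\times\C^3$ with $|\lambda|,|z|<1/4$, define the Fourier multiplier $G(\lambda,z)$ by
\[
\widehat{G(\lambda,z)f}(k)=\frac{(ik+z)\wedge\hat f(k)}{\lambda-(ik+z)^2}\quad(k\ne0),\qquad\av{G(\lambda,z)f}=0 .
\]
This is a bounded holomorphic family of operators from $L^2$ to $H^1$, and
\begin{equation}\label{transpose}
\av{f\cdot G(\lambda,z)h}=\av{h\cdot G(\lambda,-z)f}.
\end{equation}
The operator $A_U(\lambda,z)b=b-G(\lambda,z)(U\wedge b)$ is Fredholm of index zero on $H^1$. Separating the mean from the other Fourier modes, we see that \eqref{bloch} is equivalent to
\begin{equation}\label{split}
A_U(\lambda,z)b=v\in\C^3,\qquad(\lambda-z^2)v=z\wedge\av{U\wedge b}.
\end{equation}
The first equation alone implies that
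\begin{equation}\label{cell}
\av b=v,\qquad D\cdot(b-v)=0,\qquad(\lambda-D^2)b-D\wedge(U\wedge b)\ \text{ is constant}.
\end{equation}

We omit the argument $(\lambda,z)$ when it is $(0,0)$. Put $L_U=\Delta+\nabla\wedge(U\wedge\cdot)$. Then $A_Ub=v$ means that $L_Ub=0$ and $\av b=v$. Let $K_U=\ker A_U$ and $g(U)=\dim K_U$. As is classical (see \cite{ACZ1}), the adjoint problem involves the reversed flow $-U$.

\begin{lemma}\label{fredholm}
We have $g(-U)=g(U)$. A field $f$ is in the range of $A_U$ if and only if $\av{(U\wedge j)\cdot f}=0$ for all $j\in K_{-U}$.
\end{lemma}

\begin{proof}
If $j\in K_{-U}$, then $j=-G(U\wedge j)$. Hence $j\mapsto U\wedge j$ is injective on $K_{-U}$, and by \eqref{transpose}
\[
\av{(U\wedge j)\cdot A_Uf}=\av{(U\wedge j)\cdot f}+\av{j\cdot U\wedge f}=0 .
\]
As the index is zero, $g(-U)\le g(U)$. Equality follows by symmetry, and it gives the description of the range.
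\end{proof}

We write $\partial_W$ for the derivative with respect to $U$ in the direction $W$.

\begin{lemma}\label{reciprocity}
Fix $(\lambda,z)$. Let $b\in H^1$ and $v\in\C^3$ satisfy $A_U(\lambda,z)b=v$ and vary differentiably as $U$ moves along a curve with tangent $W$. If $A_{-U}(\lambda,-z)j=w\in\C^3$, then
\[
\av{W\cdot b\wedge j}=w\cdot\partial_W\av{U\wedge b}+\av{U\wedge j}\cdot\partial_Wv .
\]
\end{lemma}

\begin{proof}
Let $F=\partial_W(U\wedge b)$, so that $G(\lambda,z)F=\partial_Wb-\partial_Wv$. Since $j=w-G(\lambda,-z)(U\wedge j)$,
\[
\av{j\cdot F}=w\cdot\av F-\av{(U\wedge j)\cdot(\partial_Wb-\partial_Wv)} .
\]
Expanding $F$ gives also $\av{j\cdot F}=\av{W\cdot b\wedge j}-\av{(U\wedge j)\cdot\partial_Wb}$. Compare the two expressions.
\end{proof}

\subsection{Study of the matrix $\alpha$}

Suppose $g(U)=0$. For small $(\lambda,z)$, set
\[
b_v(\lambda,z)=A_U(\lambda,z)^{-1}v,\qquad j_w(\lambda,z)=A_{-U}(\lambda,-z)^{-1}w,\qquad\alpha(\lambda,z)v=\av{U\wedge b_v(\lambda,z)} .
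\]
The matrix $\alpha(\lambda,z)$ is holomorphic, and real for real arguments. Lemma~\ref{reciprocity} gives
\begin{equation}\label{dalpha}
w\cdot\partial_W\alpha(\lambda,z)v=\av{W\cdot b_v(\lambda,z)\wedge j_w(\lambda,z)}.
\end{equation}
Write $\alpha(\lambda,z)v=S(\lambda,z)v+\gamma(\lambda,z)\wedge v$ with $S(\lambda,z)$ symmetric. Given a real unit eigenvector $n$ of $S=S(0,0)$, define $\beta\in\R^3$ by
\begin{equation}\label{beta}
\beta\cdot z=\frac{d}{dt}\Big|_{t=0}n\cdot\alpha(-t\,\gamma\cdot z,\,tz)\,n .
\end{equation}
When $S$ has rank $2$, we take $n$ in its kernel.

Let $\omega\in\R^3$ be a unit vector, and put $z=t\omega$ and $\lambda=t\nu+t^2$ with $t\ne0$. System \eqref{split} becomes $\nu v=\omega\wedge\alpha(\lambda,z)v$. It has a nonzero solution $v\perp\omega$ exactly when the bilinear form $w\cdot(\alpha(\lambda,z)v+\nu\,\omega\wedge v)$ is degenerate on $\omega^\perp$. Computing the determinant of this form, we get the dispersion relation
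\begin{equation}\label{dispersion}
\big(\nu+\gamma(\lambda,z)\cdot\omega\big)^2+\omega\cdot\adj S(\lambda,z)\,\omega=0,
\end{equation}
where $\adj$ denotes the adjugate. We use the unknown $y=\nu+\gamma\cdot\omega$, with $\gamma=\gamma(0,0)$. For $t=i\eps$ with $\eps>0$,
\begin{equation}\label{rate}
\Re\lambda=-\eps\Im y-\eps^2 .
\end{equation}

\begin{proposition}\label{regular}
Suppose $g(U)=0$. If $\rank S=3$, or if $\rank S=2$ and $\beta\wedge n\ne0$, then $U\notin\mathcal N$.
\end{proposition}

\begin{proof}
Let $\mathcal D(y,t)$ be the left side of \eqref{dispersion}. Then $\mathcal D(y,0)=y^2+q$ with $q=\omega\cdot\adj S\,\omega$.

The first case is Roberts' criterion. Two eigenvalues of $S$ have the same sign, and $q>0$ if $\omega$ is the third eigenvector. The simple root $y=-i\sqrt q$ persists for small $t$, and $\Re\lambda\sim\eps\sqrt q$.

In the second case, take $\omega\perp n$ and $m=\omega\wedge n$. We can choose $\omega$ so that $\kappa=(m\cdot Sm)(\beta\cdot\omega)$ is nonzero, because each factor vanishes for finitely many directions only. In the basis $(n,m)$ of $\omega^\perp$, the form $S$ is $\diag(0,m\cdot Sm)$. By \eqref{beta},
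\[
\mathcal D(y,t)=y^2+\kappa t+O(|ty|+|t|^2).
\]
So $\eps^{-1}\mathcal D(\sqrt\eps\,Y,i\eps)$ converges locally uniformly to $Y^2+i\kappa$, which has a root with $\Im Y<0$. Hurwitz's theorem and \eqref{rate} give an eigenvalue with $\Re\lambda\sim\sqrt{|\kappa|/2}\;\eps^{3/2}$.
\end{proof}

We shall also need $\alpha$ for small $U$. With $\mathsf U=U\wedge\cdot$, the Neumann series gives
\begin{equation}\label{series}
\alpha(\lambda,z)=\sum_{m\ge1}\alpha^{(m)}(\lambda,z),\qquad\alpha^{(m)}(\lambda,z)v=\av{(\mathsf UG(\lambda,z))^{m-1}\mathsf Uv}.
\end{equation}
By \eqref{transpose}, the transpose of $\alpha^{(m)}(\lambda,z)$ is $(-1)^m\alpha^{(m)}(\lambda,-z)$. Also $\alpha^{(1)}=\av U\wedge\cdot=0$. Thus $S=\alpha^{(2)}+\alpha^{(4)}+\cdots$.

The matrix $\alpha^{(2)}$ is additive over the pairs $\pm k$ of wave vectors of $U$. A single real mode $P$ contributes $v\mapsto|k|^{-2}\av{P\wedge(v\cdot\nabla)P}$. This is zero if $P$ has a fixed direction. For the helical waves
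\[
H_\ell=(0,\sin\ell\theta_1,\cos\ell\theta_1),\qquad H'=(\sin\theta_2,0,\cos\theta_2),
\]
it equals $-\ell^{-1}e_1\otimes e_1$ and $e_2\otimes e_2$ respectively.

\subsection{Case where $\alpha$ is not defined}

Suppose $g(U)=1$. Let the real fields $b_*$ and $j_*$ span $K_U$ and $K_{-U}$, and set
\[
E=\av{U\wedge b_*},\qquad E'=\av{U\wedge j_*}.
\]

\begin{proposition}\label{pole}
If $g(U)=1$ and $E\wedge E'\ne0$, then $U\notin\mathcal N$.
\end{proposition}

\begin{proof}
Normalize $\av{|b_*|^2}=1$, and choose $f_0\in H^1$ with $\av{(U\wedge j_*)\cdot f_0}=1$. By Lemma~\ref{fredholm}, for small $(\lambda,z)$ and any $(v,\sigma)\in\C^3\times\C$, the system
\[
A_U(\lambda,z)b+\tau f_0=v,\qquad\av{b_*\cdot b}=\sigma
\]
has a unique solution $(b,\tau)$. Write $\tau=p\cdot v+d\,\sigma$ and $\av{U\wedge b}=av+\sigma\tilde E$. The coefficients $p,d,a,\tilde E$ are holomorphic in $(\lambda,z)$. At the origin, $p=E'$, $d=0$ and $\tilde E=E$.

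System \eqref{split} is now a $4\times4$ linear system for $(v,\sigma)$. With $\mu=\lambda-z^2$, its determinant is
\[
\mathcal D=d\,\det(\mu-z\wedge a)+p\cdot\adj(\mu-z\wedge a)(z\wedge\tilde E).
\]
Each zero of $d(\cdot,0)$ is an eigenvalue of $L_U$, whose spectrum is discrete. Hence $d(\lambda,0)\sim d_r\lambda^r$ for some $r\ge1$ and $d_r\ne0$.

Choose a unit vector $\omega$ with $\kappa=E'\cdot(\omega\wedge E)\ne0$. For $z=t\omega$ and $|t|\le|\lambda|$,
\[
\mathcal D=\lambda^3d(\lambda,0)+\kappa t\lambda^2+O(|t\lambda^3|+|t^2\lambda|).
\]
Put $t=\pm i\eta^{r+1}$ and $\lambda=\eta\Lambda$, and let $\eta\to0^+$. Then $\eta^{-r-3}\mathcal D\to\Lambda^2(d_r\Lambda^{r+1}\pm i\kappa)$, locally uniformly for $\Lambda\neq0$. Taken together, the two signs give $2r+2\ge4$ nonzero roots with equally spaced arguments. One of them has positive real part, and Hurwitz's theorem concludes the proof.
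\end{proof}

Propositions~\ref{regular} and~\ref{pole} show that $\mathcal N\subset\mathcal Z$, where $\mathcal Z$ is the set of flows satisfying one of the following conditions:
\begin{enumerate}
\item[(Z1)] $g\ge2$;
\item[(Z2)] $g=1$ and $E\wedge E'=0$;
\item[(Z3)] $g=0$ and $\rank S\le1$;
\item[(Z4)] $g=0$, $\rank S=2$ and $\beta\wedge n=0$.
\end{enumerate}
We shall prove that $\mathcal Z$ is $3$-thin.

\subsection{Submanifolds of the space of flows}

The space $X$ is separable, so covering statements may be checked locally. Trigonometric polynomials are dense in $X$ by Fej\'er's theorem.

\begin{lemma}\label{manifolds}
Let $M$ be a submanifold of codimension $k$.
\begin{enumerate}
\item[(a)] Locally on $M$ there is a fixed $k$-dimensional space $Y$ of trigonometric polynomials with $X=T_UM\oplus Y$. Trigonometric polynomials are dense in $M$.
\item[(b)] If $f$ is analytic on $M$ and vanishes on no nonempty open subset, then its zero set is $(k+1)$-thin.
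\item[(c)] For an analytic family of Fredholm operators or matrices on $M$, the dimension of the kernel is locally constant outside a closed $(k+1)$-thin subset. Where it is locally constant, the kernel has local analytic bases, and an analytic section of the range has local analytic preimages.
\item[(d)] If $k\ge1$, then $M\cap\Hinf$ is nowhere dense in $\Hinf$, and $M$ has probability zero for the random series described in the introduction.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $Y$ exists by density. By the implicit function theorem, a trigonometric polynomial close to a point of $M$ can be moved into $M$ by adding a small element of $Y$.

(b) Work in a chart. At a zero of $f$, some derivative $\partial_{W_1}\cdots\partial_{W_r}f$ is nonzero, with the $W_i$ in a fixed countable dense set. Take $r$ minimal and put $h=\partial_{W_2}\cdots\partial_{W_r}f$. The point lies in the hypersurface $\{h=0,\ \partial_{W_1}h\ne0\}$ of $M$, and there are countably many such hypersurfaces.

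(c) A Lyapunov--Schmidt reduction leads locally to a matrix. Apply (b) to a minor of maximal order among those that do not vanish identically. Where the rank is constant, use Cramer's rule.

(d) The set $M\cap\Hinf$ is locally closed, and it has empty interior by (a). If $h$ is a component of a local equation of $M$, then $M$ is locally covered by the sets $\{h=0,\ \partial_\phi h\ne0\}$, where $\phi$ runs over the real Fourier basis of $X$. Each of these meets every line parallel to $\phi$ in a countable set. Fubini's theorem applies.
\end{proof}

To \emph{shrink} $M$ means to replace it by a nonempty open subset.

\subsection{Oscillating perturbations of the flow}

Let $M$ be a submanifold of finite codimension. An analytic map $f:M\to H^1(\T^3;\R^3)$ is a \emph{$\pm$family} if
\begin{itemize}
\item $U\mapsto L_{\pm U}f(U)$ is analytic with values in $L^2$, and
\item $f(U)$ is real-analytic in $\theta$ whenever $U$ is a trigonometric polynomial.
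\end{itemize}
Solutions of linear elliptic systems with analytic coefficients and analytic right side are analytic \cite{MN}. So an analytically varying solution of $L_{\pm U}f=0$ is a $\pm$family. Families of the same sign can be combined with coefficients analytic in $U$.

The next proposition is the key step.

\begin{proposition}\label{key}
Let $b,b'$ be $+$families, let $j,j'$ be $-$families, and let $z:M\to\R^3$. Suppose that at every point of $M$ the fields $b$ and $j$ are nonzero and divergence-free, and
\begin{equation}\label{hyp}
\nabla\cdot b'=-z\cdot b,\qquad\nabla\cdot j'=z\cdot j,\qquad\nabla\wedge(b'\wedge j+b\wedge j')=0 .
\end{equation}
Then at some point of $M$ we have $z=0$, $b'=cb$ and $j'=-cj$ for a constant $c\in\R$.
\end{proposition}

\begin{proof}
\emph{Step 1: response to an oscillation.}
Fix a trigonometric polynomial $U\in M$, a vector $k\in\Z^3\setminus\{0\}$ and a nonzero real vector $w\perp k$. By Lemma~\ref{manifolds}(a), the complexification of $T_UM$ contains
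\[
W_N=we^{iNk\cdot\theta}+r_N,\qquad N\in\mathbb N,
\]
where $r_N$ is bounded in the complexification of $Y$. We write $h_N\rightsquigarrow h$ if $e^{-iNk\cdot\theta}h_N\to h$ in the sense of distributions. This convergence commutes with multiplication by a fixed smooth function.

Let $f$ be a $\pm$family and $f_N=\partial_{W_N}f$. We claim that
\begin{equation}\label{symbol}
f_N\rightsquigarrow0,\qquad\partial_lf_N\rightsquigarrow\mp\frac{k_l\,(k\cdot f)}{|k|^2}\,w\quad(l=1,2,3).
\end{equation}
Since $W_N$ is bounded in the uniform norm, $f_N$ is bounded in $H^1$ and $\partial_{W_N}(L_{\pm U}f)$ is bounded in $L^2$. It follows that $\Delta f_N\pm\nabla\wedge(W_N\wedge f)$ is bounded in $L^2$. Moreover
\[
N^{-1}\nabla\wedge(W_N\wedge f)\rightsquigarrow ik\wedge(w\wedge f)=i(k\cdot f)w .
\]
An integration by parts shows that $\chi_N=Ne^{-iNk\cdot\theta}f_N$ is bounded in $H^{-1}$. We have
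\[
e^{-iNk\cdot\theta}N^{-1}\Delta f_N=-|k|^2\chi_N+2iN^{-1}k\cdot\nabla\chi_N+N^{-2}\Delta\chi_N ,
\]
and the last two terms tend to zero. Hence $\chi_N\to\pm i|k|^{-2}(k\cdot f)w$. This gives \eqref{symbol}, because $e^{-iNk\cdot\theta}\partial_lf_N=ik_l\chi_N+N^{-1}\partial_l\chi_N$.

Now let $f$ be a $+$family and $h$ a $-$family. We use the identity
\[
\nabla\wedge(f\wedge h)=h\cdot\nabla f-f\cdot\nabla h+f\,\nabla\cdot h-h\,\nabla\cdot f .
\]
Together with \eqref{symbol} and $k\cdot w=0$, it gives
\begin{equation}\label{curlsymbol}
\partial_{W_N}(f\wedge h)\rightsquigarrow0,\qquad\partial_{W_N}\nabla\wedge(f\wedge h)\rightsquigarrow-\frac{2(k\cdot f)(k\cdot h)}{|k|^2}\,w .
\end{equation}

\emph{Step 2: a pointwise identity.}
Differentiate the last equation of \eqref{hyp} along $W_N$. By \eqref{curlsymbol}, at every trigonometric polynomial of $M$ and at every $\theta$,
\begin{equation}\label{poly}
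(k\cdot b')(k\cdot j)+(k\cdot b)(k\cdot j')=0 .
\end{equation}
This holds for all $k\in\Z^3$, so it is an identity between polynomials in $k$.

\emph{Step 3: the planes spanned by $b$ and $j$ are not always integrable.}
Put $F=b\wedge j$. We claim that $F\cdot\nabla\wedge F\not\equiv0$ at some trigonometric polynomial of $M$.

Suppose not. Since $H^1\subset L^6$, the map $U\mapsto F\cdot\nabla\wedge F$ is analytic with values in $L^1$. By density it vanishes on $M$. Differentiating along $W_N$ gives $(k\cdot b)(k\cdot j)\,F\cdot w=0$ for all $w\perp k$, that is,
\[
(k\cdot b)(k\cdot j)\;k\wedge F=0 .
\]
Where $F\ne0$, the three factors are nonzero polynomials in $k$. So $F\equiv0$ at every trigonometric polynomial of $M$, and hence on all of $M$.

Differentiating $\nabla\wedge F=0$ now gives $(k\cdot b)(k\cdot j)=0$, so $|b||j|\equiv0$. This is impossible for two nonzero real-analytic fields, and the claim follows.

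\emph{Step 4: conclusion.}
Fix such a flow $U$ and a ball on which $F\cdot\nabla\wedge F\ne0$. As $b$ and $j$ are divergence-free, $\nabla\wedge F$ is their Lie bracket up to sign. So $b$, $j$ and $[b,j]$ are linearly independent on the ball.

In \eqref{poly}, the linear form $k\cdot j$ does not divide $k\cdot b$, so it divides $k\cdot j'$. Hence $j'=-\varphi j$ and $b'=\varphi b$ on the ball, for a smooth function $\varphi$. The divergence conditions in \eqref{hyp} say that both vector fields $b$ and $j$ annihilate $\varphi+z\cdot\theta$. So does their bracket, and therefore $\varphi+z\cdot\theta$ is a constant $c$.

By analyticity, $b'=(c-z\cdot\theta)b$ and $j'=-(c-z\cdot\theta)j$ on $\R^3$. Since $b'$ is bounded and $b$ is periodic and nonzero, $z=0$.
\end{proof}

\subsection{Study of the degenerate flows}

\begin{proposition}\label{nosub}
The set $\mathcal Z$ contains no submanifold of codimension at most $2$.
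\end{proposition}

\begin{proof}
Suppose that $M\subset\mathcal Z$ is such a submanifold. After shrinking, $g$ is constant on $M$, and so is $\rank S$ if $g=0$. One of (Z1)--(Z4) then holds throughout $M$. All the bases below are chosen analytic in $U$, using Lemma~\ref{manifolds}(c).

In each case we construct fields $F_a$, linear in $a\in\R^3$ and analytic in $U$, such that
\begin{equation}\label{conormal}
\av{W\cdot F_a}=0\qquad\text{for all }W\in T_UM .
\end{equation}
Requiring the same for $W\in Y$ imposes at most two linear conditions on $a$. After shrinking $M$, we can therefore choose an analytic, nowhere vanishing $a=a(U)$ such that $\av{W\cdot F_a}=0$ for all $W\in X$. Taking $W$ to be a curl gives $\nabla\wedge F_a=0$. We then apply Proposition~\ref{key}, with $z=0$ in the first three cases, and reach a contradiction.

\medskip
\emph{Case (Z1).}
Take independent $b_1,b_2\in K_U$ and independent $j_1,j_2\in K_{-U}$. Set
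\[
F_a=(a_1b_1+a_2b_2)\wedge j_1+b_1\wedge a_3j_2 .
\]
All the means are zero, so Lemma~\ref{reciprocity} gives \eqref{conormal}. Proposition~\ref{key} gives a point where $a_1b_1+a_2b_2=cb_1$ and $a_3j_2=-cj_1$. There $c=0$ and $a=0$, a contradiction.

\medskip
\emph{Case (Z2).}
After shrinking, either one of $E,E'$ vanishes nowhere, or both vanish identically. In either situation there are analytic scalars $(\kappa,\kappa')\ne(0,0)$ with $\kappa E=\kappa'E'$, and independent analytic vectors $w_2,w_3$ orthogonal to $E$ and $E'$.

Put $w=a_2w_2+a_3w_3$. By Lemma~\ref{fredholm} we can solve $A_Ub_w=w$ and $A_{-U}j_w=w$, linearly in $(a_2,a_3)$ and analytically in $U$. For $W\in T_UM$, Lemma~\ref{reciprocity} and its version with $U$ reversed give
\[
\av{W\cdot b_*\wedge j_*}=0,\qquad\av{W\cdot b_*\wedge j_w}=w\cdot\partial_WE,\qquad\av{W\cdot b_w\wedge j_*}=-w\cdot\partial_WE' .
\]
Differentiating $\kappa E=\kappa'E'$ gives $w\cdot(\kappa\,\partial_WE-\kappa'\partial_WE')=0$. So \eqref{conormal} holds for
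\[
F_a=(a_1b_*+\kappa'b_w)\wedge j_*+b_*\wedge\kappa j_w .
\]
At some point we get $a_1b_*+\kappa'b_w=cb_*$ and $\kappa j_w=-cj_*$. Taking means gives $\kappa'w=\kappa w=0$, so $a_2=a_3=0$. Then $c=0$ and $a_1=0$, a contradiction.

\medskip
\emph{Case (Z3).}
Take independent $n_1,n_2\in\ker S$, and write $b_i=b_{n_i}$ and $j_i=j_{n_i}$. Differentiating $n_i\cdot Sn_l=0$ gives $n_i\cdot(\partial_WS)n_l=0$ for $W\in T_UM$. By \eqref{dalpha}, condition \eqref{conormal} holds for
\[
F_a=b_1\wedge(a_1j_1+a_2j_2)+b_2\wedge(a_2j_1+a_3j_2).
\]
After shrinking, and exchanging the roles of $n_1$ and $n_2$ if needed, we may assume that $(a_2,a_3)$ vanishes nowhere. Apply Proposition~\ref{key} with
\[
b=b_1,\qquad b'=b_2,\qquad j=a_2j_1+a_3j_2,\qquad j'=a_1j_1+a_2j_2 .
\]
It gives $b_2=cb_1$, which contradicts the independence of $n_1$ and $n_2$.

\medskip
\emph{Case (Z4).}
Let $z=a_2z_2+a_3z_3$, where $(z_2,z_3)$ is an analytic real basis of $n^\perp$. Let $\dot b$ and $\dot j$ be the derivatives at $t=0$ of $b_n(-t\gamma\cdot z,tz)$ and $j_n(-t\gamma\cdot z,tz)$. Differentiating \eqref{cell} in $t$ gives
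\[
L_U\dot b=-(\gamma\cdot z)b_n-2z\cdot\nabla b_n-z\wedge(U\wedge b_n)+\text{const},
\]
and a similar equation for $\dot j$. So $\dot b$ is a $+$family and $\dot j$ is a $-$family. Since $z\cdot n=0$, the same differentiation gives
\[
\nabla\cdot\dot b=-z\cdot b_n,\qquad\nabla\cdot\dot j=z\cdot j_n .
\]

We now differentiate the identity $\beta\cdot z=0$ along $W\in T_UM$, at fixed $a$. By \eqref{beta} and \eqref{dalpha}, there are three contributions.
\begin{enumerate}
\item The variation of $\alpha$, at fixed $\gamma$, $n$ and $z$, gives $\av{W\cdot(\dot b\wedge j_n+b_n\wedge\dot j)}$.

\item The variation of $\gamma$ gives $-(n\cdot\partial_\lambda\alpha\,n)\,z\cdot\partial_W\gamma$. With $m=z\wedge n$ we have $z=n\wedge m$, and so
\[
2z\cdot\partial_W\gamma=m\cdot(\partial_W\alpha)n-n\cdot(\partial_W\alpha)m=\av{W\cdot(b_n\wedge j_m-b_m\wedge j_n)}.
\]

\item The variation of $n$ gives a linear form in $\partial_Wn$. So does the variation of $z$, because $\beta\parallel n$ gives $\beta\cdot\partial_Wz=-(\beta\cdot n)\,z\cdot\partial_Wn$. Now $\partial_Wn\in n^\perp$, and $S$ is invertible on $n^\perp$. The sum of the two forms can thus be written $y\cdot S\partial_Wn$, with $y\in n^\perp$ linear in $z$ and analytic in $U$. Since $Sn=0$ on $M$, it equals
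\[
-y\cdot(\partial_WS)n=-\tfrac12\av{W\cdot(b_n\wedge j_y+b_y\wedge j_n)}.
\]
\end{enumerate}
In addition, $\av{W\cdot b_n\wedge j_n}=n\cdot(\partial_WS)n=0$. Altogether, there are vectors $p,q\in\R^3$, linear in $z$ and analytic in $U$, such that \eqref{conormal} holds for
\[
F_a=(a_1b_n+\dot b+b_p)\wedge j_n+b_n\wedge(\dot j+j_q).
\]
The fields $b'=a_1b_n+\dot b+b_p$ and $j'=\dot j+j_q$ satisfy the divergence conditions in \eqref{hyp}. Proposition~\ref{key} gives a point where $z=0$, $b'=cb_n$ and $j'=-cj_n$. There $a_2=a_3=0$, so $j'=0$ and $b'=a_1b_n$. Hence $c=0$ and $a_1=0$, a contradiction.
\end{proof}

\subsection{Conclusion to the linear case}

\begin{proof}[Proof of Theorem~\ref{linear}(i)]
Let $M$ have codimension $k\le2$. By Lemma~\ref{manifolds}(c), outside a closed $(k+1)$-thin subset of $M$, the function $g$ is locally constant, and so is $\rank S$ where $g=0$. On this open part of $M$, the set $\mathcal Z$ is locally the zero set of an analytic function, namely $0$, $1$, $|E\wedge E'|^2$ or $|\beta\wedge n|^2$. By Proposition~\ref{nosub}, this function vanishes on no nonempty open subset. So $\mathcal Z\cap M$ is $(k+1)$-thin by Lemma~\ref{manifolds}(b).

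Starting from $M=X$ and applying this three times shows that $\mathcal Z$ is $3$-thin. Hence so is $\mathcal N$. We saw in \eqref{openness} that $\mathcal N$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}(ii)]
It suffices to show that $\bigcup_{R>0}R^{-1}M$ is $2$-thin when $M=\{h=0\}$ and $h$ is an analytic submersion from an open set into $\R^3$. Suppose $h(R_0U_0)=0$. If $R\mapsto h(RU_0)$ vanishes near $R_0$, then $U_0\in R^{-1}M$ for a rational $R$, and these sets form a $3$-thin union.

Otherwise there are $i$ and $r\ge1$ such that $(R_0,U_0)$ belongs to
\[
\big\{(R,U):\ \partial_R^{r-1}[h_i(RU)]=0,\ \ \partial_R^r[h_i(RU)]\ne0\big\}.
\]
These sets are covered by countably many analytic graphs $R=\varrho(U)$. For one of them, $U_0$ is a zero of $\tilde h(U)=h(\varrho(U)U)$. The differential of $\tilde h$ differs from $\varrho\,dh$ by an operator of rank at most one, so it has rank at least $2$. Thus $U_0$ lies in a submanifold of codimension $2$ defined by two components of $\tilde h$.
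\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}(iv)]
The continuous polynomial $U\mapsto\det\alpha^{(2)}(U)$ is nonzero at a sum of three helical waves along the three axes. So it is nonzero on an open dense set $\mathcal O\subset\Hinf$. By (ii) and Lemma~\ref{manifolds}(d), $\mathcal O\cap\mathscr P$ is dense.

Let $U\in\mathcal O\cap\mathscr P$. By \eqref{series} there is $R_0>0$ such that the matrix $S$ of $RU'$ is invertible for all $R<R_0$ and all $U'$ near $U$. These flows $U'$ are dynamos at all $R_m<R_0$, by Proposition~\ref{regular}. As $\mathcal N$ is closed and $[R_0,R_*]$ is compact, the flows in a smaller neighbourhood of $U$ are dynamos at all $R_m\le R_*$.
\end{proof}

\begin{remark}\label{open}
The proofs of (i), (ii) and (iv) are unchanged if we drop the condition $\av U=0$, since $\alpha^{(1)}$ is antisymmetric. In that larger space, \cite[Theorem~1.1]{CZSV2} provides a nonempty open set $\mathscr D$ of smooth fast dynamos on $\T^3$. This means that each $U\in\mathscr D$ has a growth rate bounded below by a positive constant for all large $R_m$.

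The sets of $U\in\mathscr D$ whose growth rate on $\T^3$ is at least $1/m$ for all $R_m\ge m$ are relatively closed, and they cover $\mathscr D$. By Baire's theorem the union of their interiors is dense in $\mathscr D$. Combining this with (iv), we find that an open dense subset of $\mathscr D$ consists of flows that are dynamos at every $R_m>0$.
\end{remark}

\subsection{Optimality of the codimension}

We first show that for small flows, condition (Z4) can be sufficient for stability.

\begin{lemma}\label{stable}
For each $c_0>0$ there is $\delta_0>0$ with the following property. Suppose that $0<\delta=\|U\|_\infty\le\delta_0$, that $S$ has eigenvalues $s_1,0,s_3$ with $-s_1s_3\ge c_0^2\delta^4$, and that $\beta\wedge n=0$. Then $U\in\mathcal N$.
\end{lemma}

\begin{proof}
Suppose \eqref{bloch} has a nonzero solution with $\Re\lambda>0$. We may take $\xi\in[-\frac12,\frac12]^3$, so that $\|Db\|\ge|\xi|\,\|b\|$ in $L^2$. Testing \eqref{bloch} against $\bar b$ gives
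\[
\big|\,\lambda\|b\|^2+\|Db\|^2\big|\le\delta\,\|Db\|\,\|b\| .
\]
Hence $\|Db\|\le\delta\|b\|$, $|\xi|\le\delta$ and $|\lambda|\le2\delta^2$.

For small $\delta_0$, the series \eqref{series} converges for $|\lambda|,|z|<1/4$. On a smaller neighbourhood of the origin, $\alpha$ and its first two derivatives in $(\lambda,z)$ are $O(\delta^2)$. Since $A_U(\lambda,z)$ is invertible, $v\ne0$ in \eqref{split}. It follows that $\xi=\eps\omega$ with $\eps>0$ and $|\omega|=1$, and that $v\perp\omega$. So \eqref{dispersion} holds with $t=i\eps$, and $|\nu|\le C\delta^2$.

Write $S(\lambda,z)=S+S_1$. Both $S_1$ and $\gamma(\lambda,z)-\gamma$ are $O(\delta^2\eps)$. We have $\lambda=-t\gamma\cdot\omega+ty+t^2$ and $\beta\parallel n$, so
\[
n\cdot S_1n=t\,\beta\cdot\omega+O\big(\delta^2\eps(|y|+\eps)\big)=O\big(\delta^2\eps(|\omega\cdot n|+|y|+\eps)\big).
\]
The part of $\omega\cdot\adj(S+S_1)\,\omega$ that is linear in $S_1$ is a quadratic form in $\omega$ with coefficients $O(\delta^4\eps)$. On $n^\perp$ it equals $(m\cdot Sm)(n\cdot S_1n)$, where $m=\omega\wedge n$. For a general $\omega$ it differs from this expression by $O(\delta^4\eps|\omega\cdot n|)$.

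Put $\sigma=\sqrt{-s_1s_3}\,|\omega\cdot n|$, so that $\omega\cdot\adj S\,\omega=-\sigma^2$ and $\sigma\ge c_0\delta^2|\omega\cdot n|$. With $\mu=\max(|y|,\sigma)$, equation \eqref{dispersion} gives
\[
|y^2-\sigma^2|\le C\delta^2\eps\,\mu+C\delta^4\eps^2,
\]
where $C$ depends only on $c_0$. Both $|y-\sigma|$ and $|y+\sigma|$ are at least $|\Im y|$, and the larger is at least $\mu$. Thus $|y^2-\sigma^2|\ge\mu\,|\Im y|$. Considering separately the cases $\mu\le\delta^2\eps$ and $\mu>\delta^2\eps$, we obtain $|\Im y|\le C'\delta^2\eps$.

By \eqref{rate}, $\Re\lambda\le-\eps^2(1-C'\delta^2)<0$ for small $\delta_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}(iii)]
Let $\ell$ be an odd positive integer and $a\ne0$; both are fixed below. Consider
\[
V=aH_\ell+H'+(e_1+e_2)\cos\theta_3+e_2\cos(\theta_3+2\theta_1)+e_1\cos(\theta_3+2\theta_2).
\]
Then $\alpha^{(2)}(V)=\diag(-a^2/\ell,\,1,\,0)$. For $(\delta,V')$ near $(0,V)$, consider the flow $\delta V'$. Let $\Phi_0$ be the middle eigenvalue of $\delta^{-2}S$, and let $n$ be the corresponding unit eigenvector close to $e_3$. For $i=1,2$ put
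\[
\Phi_i=\delta^{-3}\beta\cdot\big(e_i-(e_i\cdot n)n\big).
\]
In \eqref{series}, $n\cdot\alpha^{(2)}(0,z)n$ is even in $z$, and $\gamma=O(\delta^3)$. So $\Phi=(\Phi_0,\Phi_1,\Phi_2)$ extends analytically to $\delta=0$, where $\delta^{-3}\beta\cdot z$ becomes $\frac d{dt}\big|_{t=0}\,n\cdot\alpha^{(3)}(0,tz)n$. By Lemma~\ref{stable}, near $(0,V)$,
\begin{equation}\label{suff}
\Phi(\delta,V')=0\ \text{ and }\ \delta>0\quad\Longrightarrow\quad V'\in\mathcal N(\delta).
\end{equation}

\emph{The differential of $\Phi(0,\cdot)$ at $V$ is onto.}
All wave vectors of $V'=V+\tau_0e_1\sin\theta_3$ have an odd sum of coordinates. No three of them add up to zero, so $\alpha^{(3)}(0,z)=0$. Also $\alpha^{(2)}(V')=\diag(-a^2/\ell,1,-\tau_0)$. Hence $\Phi(0,V')=(-\tau_0,0,0)$.

Next take $V'=V+\varphi e_3$ with $\varphi=\tau_1\sin2\theta_1+\tau_2\sin2\theta_2$. Then $\alpha^{(2)}(V')=\alpha^{(2)}(V)$ and $n=e_3$. The field $c(z)=G(0,z)(V'\wedge e_3)$ does not depend on $\varphi$. By \eqref{transpose},
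\[
e_3\cdot\alpha^{(3)}(0,z)e_3=\av{V'\cdot c(-z)\wedge c(z)},
\]
and only the term $\varphi e_3$ of $V'$ contributes. For $z\perp e_3$ we have
\[
c(z)=-D^{-2}\big(\partial_3V-(z\cdot V)e_3\big).
\]
So $c=c(0)$ and $\dot c=\frac d{dt}\big|_{t=0}c(tz)$ satisfy
\begin{align*}
c&=-(e_1+e_2)\sin\theta_3-\tfrac15e_2\sin(\theta_3+2\theta_1)-\tfrac15e_1\sin(\theta_3+2\theta_2),\\
(\dot c_1,\dot c_2)&=-\tfrac4{25}\big(z_2\cos(\theta_3+2\theta_2),\ z_1\cos(\theta_3+2\theta_1)\big).
\end{align*}
Therefore
\[
\frac d{dt}\Big|_{t=0}e_3\cdot\alpha^{(3)}(0,tz)e_3=2\av{\varphi\,(c_1\dot c_2-c_2\dot c_1)}=\tfrac2{25}(\tau_2z_2-\tau_1z_1),
\]
and $\Phi(0,V')=(0,-\frac2{25}\tau_1,\frac2{25}\tau_2)$.

Thus $V$ is a regular zero of $\Phi(0,\cdot)$. For small $\delta>0$, the implicit function theorem shows that the zero set of $\Phi(\delta,\cdot)$ near $V$ is a submanifold of codimension $3$. It lies in $\mathcal N(\delta)$ by \eqref{suff}. A dilation gives the assertion for every $R_m$.

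\emph{The union over $R_m$.}
The function $\Phi_0$ is even in $\delta$. Its derivative with respect to $\delta^2$ at $(0,V)$ is
\[
e_3\cdot\alpha^{(4)}(V)e_3=\av{(V\wedge c)\cdot G(V\wedge c)} .
\]
The field $c$ is independent of $a$ and $\ell$, so this is a quadratic polynomial in $a$. As $\ell\to\infty$, we have $G(H_\ell\wedge c)=\ell^{-2}c_1\partial_1H_\ell+O(\ell^{-2})$. The coefficient of $a^2$ is therefore $\ell^{-1}\av{c_1^2}+O(\ell^{-2})$. We fix $\ell$ so that this coefficient is nonzero, and then $a\neq0$ so that the polynomial is nonzero.

Now $\partial_\delta\Phi_0\ne0$ near $(0,V)$ when $\delta>0$. Near a zero of $\Phi$ with small $\delta>0$, we solve $\Phi_0=0$ as $\delta=\delta(V')$. The functions $\Phi_i(\delta(V'),V')$, $i=1,2$, have independent differentials, because the differentials of $\Phi_0,\Phi_1,\Phi_2$ in $V'$ are independent. Their common zero set is a submanifold of codimension $2$, and it lies in $\mathcal N_*$ by \eqref{suff}.
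\end{proof}

\begin{remark}
The function $\delta(V')$ is defined on an open set of flows. Each of these flows has a Reynolds number at which the middle eigenvalue of $S$ vanishes. At that value the $\alpha$-effect gives no growth of order $\eps$. So Theorem~\ref{linear}(ii) cannot be obtained from Roberts' criterion alone.
\end{remark}

\section{Nonlinear instability}

Let $U_s\in\mathscr P$ and $R_m>0$. By \eqref{openness}, the wave vectors $\xi$ of the growing modes of \eqref{induction} contain a ball. The lattice $\prod_iT_i^{-1}\Z$ meets this ball as soon as $\min T_i\ge T_0$, for a suitable $T_0$. On any such box, \eqref{induction} has a smooth divergence-free periodic solution $e^{\lambda t}B_0$ with $\rho=\Re\lambda>0$.

We construct a solution of \eqref{pert} that leaves the equilibrium along this mode, even when the hydrodynamic instability is faster. The method is that of Lyapunov and Perron (see \cite[Ch.~5]{Henry}).

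\begin{theorem}\label{ancient}
On such a box, for all $R_e>0$ and $s\ge2$, system \eqref{pert} has a solution on $(-\infty,0]$, continuous in $\mathcal H^s_T$, such that
\[
\|u(t)\|_{H^s}\le Ce^{3\rho t/2},\qquad\|b(t)\|_{H^s}\le Ce^{\rho t},\qquad\|b(t)\|_{L^2}\ge c\,e^{\rho t}
\]
for some constants $c,C>0$.
\end{theorem}

\subsection{Proof of the nonlinear instability}

Let $\mathbb P$ be the Leray projector and $\mathscr U=(u,b)$. System \eqref{pert} reads $\partial_t\mathscr U=\mathcal L\mathscr U+Q(\mathscr U)$, where
\[
\mathcal L\mathscr U=\begin{pmatrix}R_e^{-1}\Delta u-\mathbb P(U_s\cdot\nabla u+u\cdot\nabla U_s)\\ R_m^{-1}\Delta b+\nabla\wedge(U_s\wedge b)\end{pmatrix},\qquad
Q(\mathscr U)=\begin{pmatrix}\mathbb P\nabla\cdot(b\otimes b-u\otimes u)\\ \nabla\wedge(u\wedge b)\end{pmatrix}.
\]
Since $H^s$ is an algebra, $Q$ is a bounded quadratic map from $\mathcal H^s_T$ to $\mathcal H^{s-1}_T$.

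The operator $\mathcal L$ is a first-order perturbation of a diagonal Laplacian. It generates an analytic semigroup on $\mathcal H_T^{s-1}$, it has compact resolvent, and it has finitely many eigenvalues in each right half-plane. Choose $\eta\in[3\rho/2,2\rho)$ that is not the real part of an eigenvalue. Let $\Pi_+$ be the spectral projector for the eigenvalues with real part greater than $\eta$, and let $\Pi_-=1-\Pi_+$. By \cite[\S1.5]{Henry}, there is $\mu>0$ such that, as operators from $\mathcal H^{s-1}_T$ to $\mathcal H^s_T$,
\[
\|e^{t\mathcal L}\Pi_-\|\le Ct^{-1/2}e^{(\eta-\mu)t}\quad(t>0),\qquad\|e^{t\mathcal L}\Pi_+\|\le Ce^{(\eta+\mu)t}\quad(t\le0).
\]

Let $\mathcal C^s$ be the space of continuous maps $F$ from $(-\infty,0]$ to real pairs in $\mathcal H^s_T$ for which the norm $\sup_te^{-\eta t}\|F(t)\|_{H^s}$ is finite. The two estimates show that
\[
\mathcal KF(t)=\int_{-\infty}^te^{(t-\tau)\mathcal L}\Pi_-F(\tau)\,d\tau-\int_t^0e^{(t-\tau)\mathcal L}\Pi_+F(\tau)\,d\tau
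\]
defines a bounded operator from $\mathcal C^{s-1}$ to $\mathcal C^s$. Moreover $(\partial_t-\mathcal L)\mathcal KF=F$ in the mild sense.

Put $\mathscr U_l(t)=(0,\Re(e^{\lambda t}B_0))$, which solves $\partial_t\mathscr U_l=\mathcal L\mathscr U_l$. If $\lambda$ is real, we take $B_0$ real. If it is not, $\Re B_0$ and $\Im B_0$ are linearly independent. In both cases
\[
c_1e^{\rho t}\le\|\mathscr U_l(t)\|_{L^2},\qquad\|\mathscr U_l(t)\|_{H^s}\le C_1e^{\rho t}.
\]
We look for $\mathscr U=\kappa\mathscr U_l+\mathscr V$, with $\kappa>0$ small and
\[
\mathscr V=\mathcal K\,Q(\kappa\mathscr U_l+\mathscr V).
\]
Since $\rho<\eta<2\rho$, the right side has norm at most $C(\kappa+\|\mathscr V\|_{\mathcal C^s})^2$ in $\mathcal C^s$. Its Lipschitz constant on the ball $\|\mathscr V\|_{\mathcal C^s}\le\kappa$ is at most $C\kappa$. For small $\kappa$ it therefore has a fixed point, with $\|\mathscr V\|_{\mathcal C^s}\le C_2\kappa^2$.

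The corresponding $\mathscr U$ solves \eqref{pert}. Its velocity comes from $\mathscr V$ alone, so
\[
\|u(t)\|_{H^s}\le C_2\kappa^2e^{\eta t}\le C_2\kappa^2e^{3\rho t/2}.
\]
Its magnetic part satisfies
\[
\|b(t)\|_{H^s}\le(C_1\kappa+C_2\kappa^2)e^{\rho t},\qquad\|b(t)\|_{L^2}\ge(c_1\kappa-C_2\kappa^2)e^{\rho t}.
\]
Taking $\kappa<c_1/C_2$ proves Theorem~\ref{ancient}.\qed

\subsection{Estimation of the growing time}

Given $\delta\in(0,1]$, let $t_\delta=\rho^{-1}\ln(1/\delta)$, and consider $t\mapsto\mathscr U(t-t_\delta)$ on $[0,t_\delta]$. It solves \eqref{pert}, because the system is autonomous. Since $e^{-\rho t_\delta}=\delta$, Theorem~\ref{ancient} bounds its initial velocity by $C\delta^{3/2}$ and its initial magnetic field by $C\delta$ in $H^s$. At time $t_\delta$, its magnetic field has $L^2$ norm at least $c$. Together with Theorem~\ref{linear}(ii), this proves Theorem~\ref{main}.\qed

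\begin{remark}
In \cite{Bouya} the initial data lie on a fixed ray $\delta(u_0,b_0)$, and the lower bound concerns the pair $(u,b)$. The nonlinear argument of that paper needs only an unstable eigenvalue of $\mathcal L$ on the box. That form of the statement therefore also extends to all $U_s\in\mathscr P$ and all $R_m>0$.
\end{remark}

\end{document}
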